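\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\dk}{\underline{d\kappa}}

\title[Linearised uniqueness for the Westervelt equation]
{On the linearised identification of the nonlinearity parameter in the
Westervelt equation: a short proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R30; Secondary: 35L72}
\keywords{Coefficient identification, Westervelt equation, strong damping,
time trace data}

\begin{document}

\begin{abstract}
We consider the recovery of the space dependent nonlinearity coefficient
$\kappa$ in the Westervelt equation from a single time trace of the pressure.
Kaltenbacher and Rundell showed that the linearisation of this problem at
$\kappa=0$ is injective by locating the poles of the Laplace transformed
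solution and computing their residues. We give a proof that consists of an
integration by parts in time and an application of Liouville's theorem. It
works directly with data on any finite time interval on which the excitation
is not identically zero, and it needs no assumption on the Laplace transform
of the excitation.
\end{abstract}

\maketitle

\section{Introduction}

Ultrasound of high intensity propagates nonlinearly, and the strength of this
effect varies between tissues. Nonlinearity parameter tomography seeks to image
this variation from pressure measurements. A basic question is whether such
measurements determine the coefficient at least to first order. We first recall
the model and the data, and then describe the known answer and our proof of it.

\subsubsection*{The model}
Let $\Omega\subset\mathbb{R}^d$, $d\le3$, be a smooth bounded domain. The
acoustic pressure $p$ generated by a source $r$ satisfies the Westervelt
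equation
\begin{equation}\label{eqn:West}
p_{tt}+c^2\A p+b\A p_t=\kappa(x)(p^2)_{tt}+r\quad\text{in }\Omega\times(0,T),
\qquad p(0)=p_t(0)=0 .
\end{equation}
The sound speed $c>0$ and the diffusivity $b>0$ are constants. The operator $\A$
is $-\triangle$ with Dirichlet or impedance boundary conditions, or any other
second order elliptic operator that is selfadjoint and positive definite in
$L^2(\Omega)$ and whose domain $\mathcal{D}(\A)$ embeds continuously in
$H^2(\Omega)$.

\subsubsection*{The inverse problem}
The pressure is recorded for $0<t<T$ on a set $\Sigma\subset\overline\Omega$,
such as a surface or a single point. This defines the forward map
$F(\kappa)=\mathrm{tr}_\Sigma\,p$. Its linearisation at $\kappa=0$ in a
direction $\dk\in L^\infty(\Omega)$ is $F'(0)\dk=\mathrm{tr}_\Sigma\,z$, where
\begin{equation}\label{eqn:z}
z_{tt}+c^2\A z+b\A z_t=\dk\,(p_0^2)_{tt},\qquad z(0)=z_t(0)=0,
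\end{equation}
and $p_0$ solves \eqref{eqn:West} with $\kappa=0$.

Kaltenbacher and Rundell \cite[Theorem 3.1]{KR21} proved that $F'(0)$ is
injective under three assumptions: the source term in \eqref{eqn:z} factorises,
the eigenfunctions of $\A$ satisfy a rank condition on $\Sigma$, and the Laplace
transform of the time factor is nonzero at a certain sequence of poles. They
solve the equation for each mode by the Laplace transform, compute the two
branches of poles, show that different eigenvalues give different poles, and
take residues of the resulting series in the left half plane. This approach has
been extended to fractional damping \cite{KR22}, to an unknown sound speed
\cite{KR23} and to a third order model \cite{K23}. It uses the time trace on all
of $(0,\infty)$, as is made explicit in \cite{KR23,K23}. For related inverse
source problems, data on a finite interval are treated by combining Duhamel's
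principle, the Titchmarsh convolution theorem and analyticity in time, see,
e.g., \cite{KLY}.

We obtain injectivity for finite $T$ from the first two assumptions alone. None
of the pole calculations is needed, nor any continuation of the data or of the
transformed excitation, nor Titchmarsh's theorem. The proof rests on the fact
that the time factor in $p_0^2$ is nonnegative. Its integral against
$e^{s(T-t)}$ therefore grows exponentially in $s$. If the data vanish, this
forces the resolvent of $\A$, applied to the unknown source and evaluated on
$\Sigma$, to decay exponentially. Liouville's theorem shows that such decay is
only possible if this resolvent vanishes on $\Sigma$.

The ingredients have antecedents. A Laplace transform truncated at $T$, with a
large real parameter, is the starting point of the time domain enclosure method
\cite{IK}. Resolvent identities with a real parameter are used for inverse source
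problems in \cite{KSXY}. Lemma~\ref{lem:decay} is a variant of the classical
uniqueness theorems of Phragm\'en--Lindel\"of and Carlson type
\cite[Chapter V]{Tit}, and exponential smallness of resolvent data plays a
similar role in the local Borg--Marchenko theorem \cite{GS}. No result from
these works, or from \cite{KR21}, is used below.

Section~\ref{sec:forward} records two standard facts about the linear problem.
Section~\ref{sec:uniqueness} contains the proof, followed by remarks on the
assumptions.

\section{Analysis of the forward problem}\label{sec:forward}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and
norm of $L^2(\Omega)$. Let $0<\lambda_1<\lambda_2<\cdots$ be the distinct
eigenvalues of $\A$, and let $P_m$ be the orthogonal projection onto the
eigenspace of $\lambda_m$. Since $d\le3$, the space $\mathcal{D}(\A)$ embeds in
$C(\overline\Omega)$.

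For a right hand side $h\in L^2(0,T;L^2(\Omega))$, problem \eqref{eqn:z} has a
unique solution
\[
z\in H^2(0,T;L^2(\Omega))\cap H^1(0,T;\mathcal{D}(\A)).
\]
Indeed, testing a finite eigenfunction expansion with $\A z_t$ gives
$b\|\A z_t\|_{L^2(L^2)}\le\|h\|_{L^2(L^2)}$, and the equation then bounds
$z_{tt}$. In particular $z_t(T)$ and $\A z(T)$ belong to $L^2(\Omega)$. Moreover
$z$ is continuous on $\overline\Omega\times[0,T]$, so $F'(0)\dk=0$ means that
$z$ vanishes at every point of $\Sigma\times[0,T]$.

For $x_0\in\overline\Omega$, the functional $v\mapsto(\A^{-1}v)(x_0)$ is bounded
on $L^2(\Omega)$, so it equals $\langle v,G\rangle$ for some $G\in L^2(\Omega)$.
Thus $(P_mv)(x_0)=\lambda_m\langle P_mv,P_mG\rangle$. The eigenfunction
expansion and the Cauchy--Schwarz inequality now give, for $v\in L^2(\Omega)$
and $\mu\ge0$,
\begin{equation}\label{eqn:resolvent}
\bigl((\A+\mu)^{-1}v\bigr)(x_0)=\sum_m\frac{(P_mv)(x_0)}{\lambda_m+\mu},
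\qquad
\sum_m\frac{|(P_mv)(x_0)|}{\lambda_m}\le\|G\|\,\|v\| .
\end{equation}

\section{Uniqueness}\label{sec:uniqueness}

The excitation proposed in \cite{KR21} is
$r=f\beta''+(c^2\beta+b\beta')\A f$, for which $p_0(x,t)=f(x)\beta(t)$. Here
$f\in\mathcal{D}(\A)$ is nonzero almost everywhere, $\beta\in H^2(0,T)$ is not
identically zero, and the initial conditions give $\beta(0)=0$. With $w=f^2$ and
$\rho=\beta^2$ we therefore have
\begin{equation}\label{eqn:ass_p0}
\begin{gathered}
p_0(x,t)^2=w(x)\rho(t),\qquad w\in L^2(\Omega),\quad w\ne0\text{ a.e.},\\
\rho\in H^2(0,T),\quad\rho(0)=\rho'(0)=0,\quad\rho\ge0,\quad\rho\not\equiv0 .
\end{gathered}
\end{equation}
This is all that we assume about the excitation. Remark~\ref{rem:general} shows
that it also covers the factorisation assumption of \cite{KR21} with mode
dependent time factors. About the observation set we assume that
\begin{equation}\label{eqn:ass_Sigma}
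\text{no eigenfunction of $\A$ vanishes identically on $\Sigma$.}
\end{equation}
This restates the rank condition of \cite{KR21}, which asks that the values of a
basis of each eigenspace at suitable points of $\Sigma$ form a matrix whose rank
is the dimension of that eigenspace.

\begin{lemma}\label{lem:decay}
Let $\sum_m|a_m|/\lambda_m<\infty$ and $g(\mu)=\sum_m a_m/(\lambda_m+\mu)$. If
$g(\mu)=O(e^{-\eta\mu})$ as $\mu\to+\infty$ for some $\eta>0$, then $a_m=0$ for
all $m$.
\end{lemma}

\begin{proof}
Put $\omega_m=\sqrt{\lambda_m}$. The series
$k(y)=\sum_m\frac{a_m}{2\omega_m}e^{-\omega_m|y|}$ converges in
$L^1(\mathbb{R})$, as its terms have norms $|a_m|/\lambda_m$. Its Fourier
transform is $g(\xi^2)=O(e^{-\eta\xi^2})$. By Fourier inversion, $k$ extends to
an even entire function, and so $K(y)=\int_0^yk$ is odd and entire. The formula
\[
K(y)=\sum_m\frac{a_m}{2\lambda_m}\bigl(1-e^{-\omega_my}\bigr)
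\]
holds for $y>0$, and hence for $\operatorname{Re}y>0$ by the identity theorem.
Thus $K$ is bounded on the right half plane, and by oddness and continuity on
all of $\mathbb{C}$. By Liouville's theorem $K$ is constant, so $k=0$. But if
$a_n$ were the first nonzero coefficient, then $e^{\omega_ny}k(y)$ would tend to
$a_n/(2\omega_n)\ne0$ as $y\to+\infty$.
\end{proof}

Now suppose that $F'(0)\dk=0$ and put $q=w\,\dk\in L^2(\Omega)$, so that the
right hand side of \eqref{eqn:z} is $\rho''q$. For $s\ge1$ let
\[
Z=\int_0^Te^{s(T-t)}z(t)\,dt,\qquad
E=\int_0^Te^{s(T-t)}\rho(t)\,dt,\qquad
\mu=\frac{s^2}{c^2+bs}.
\]
Multiplying \eqref{eqn:z} by $e^{s(T-t)}$ and integrating by parts over $(0,T)$
gives
\begin{equation}\label{eqn:identity}
(c^2+bs)(\A+\mu)Z=s^2E\,q+R,
\end{equation}
where $R=\bigl(\rho'(T)+s\rho(T)\bigr)q-z_t(T)-(s+b\A)z(T)$ has norm $O(s)$.

Fix $x_0\in\Sigma$ and set $g(\mu)=\bigl((\A+\mu)^{-1}q\bigr)(x_0)$. Apply
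$(\A+\mu)^{-1}$ to \eqref{eqn:identity} and evaluate at $x_0$. Since $Z(x_0)=0$,
\eqref{eqn:resolvent} yields
\[
s^2E\,|g(\mu)|\le\|G\|\,\|R\|=O(s).
\]
Choose $\varepsilon\in(0,T)$ so small that
$\delta=\int_0^{T-\varepsilon}\rho\,dt>0$. As $\rho\ge0$ and $s\ge b\mu$, we have
\[
E\ge\delta e^{\varepsilon s}\ge\delta e^{\varepsilon b\mu}.
\]
When $s$ runs through $[1,\infty)$, $\mu$ takes every sufficiently large value.
Hence $g(\mu)=O(e^{-\varepsilon b\mu})$ as $\mu\to+\infty$. By
\eqref{eqn:resolvent} and Lemma~\ref{lem:decay}, $(P_mq)(x_0)=0$ for all $m$.

As $x_0\in\Sigma$ was arbitrary, \eqref{eqn:ass_Sigma} gives $P_mq=0$ for all
$m$. Thus $w\,\dk=0$, and so $\dk=0$ almost everywhere. This proves the
following.

\begin{theorem}\label{th:inj}
Let $b,c>0$ and $0<T<\infty$. If \eqref{eqn:ass_p0} and \eqref{eqn:ass_Sigma}
hold, then $F'(0)$ is injective on $L^\infty(\Omega)$.
\end{theorem}

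The case $T=\infty$ follows by restriction to a finite interval on which
$\rho\not\equiv0$. In one space dimension, \eqref{eqn:ass_Sigma} holds when
$\Sigma$ is an endpoint with a non-Dirichlet boundary condition, because an
eigenfunction vanishing there would have zero Cauchy data.

\begin{remark}\label{rem:general}
The factorisation assumption of \cite{KR21} is written in the form
\[
(\dk\,p_0^2)_{tt}=\sum_j\langle w\,\dk,\phi_j\rangle\,\phi_j(x)\,\psi_j(t)
\qquad\text{for all }\dk\in L^\infty(\Omega).
\]
Here $(\phi_j)$ is an orthonormal basis of eigenfunctions, $w\ne0$ a.e.\ is a
fixed weight, and the $\psi_j\in L^2(0,T)$ are known functions, none identically
zero. For the excitation above, $w=f^2$ and $\psi_j=(\beta^2)''$.

Allowing $\psi_j$ to depend on $j$ gains nothing. Let $\phi_1$ be the ground
state and define $\rho$ by $\rho''=\psi_1$, $\rho(0)=\rho'(0)=0$. Pairing with
$\phi_1$ and integrating twice in time, using $p_0(0)=0$, we get
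\[
\int_\Omega\dk\,\phi_1\bigl(p_0(t)^2-w\rho(t)\bigr)\,dx=0
\qquad\text{for all $\dk$ and $t$.}
\]
Since $\phi_1$ has no zeros in $\Omega$, it follows that $p_0^2=w\rho$.
Replacing $w$ by $|w|$ and $\rho$, which must have constant sign, by $|\rho|$
gives \eqref{eqn:ass_p0}. Hence Theorem~\ref{th:inj} contains
\cite[Theorem 3.1]{KR21}, without the assumption made there that the transforms
$\widehat\psi_j$ are nonzero at the poles.
\end{remark}

\begin{remark}
Lemma~\ref{lem:decay} serves only to deal with finite $T$. In the setting of the
residue proof, where the data vanish for all $t>0$ and Laplace transforms exist,
the counterpart of \eqref{eqn:identity} has no remainder. It reads
$(c^2+bs)(\A+\mu)\widehat z=s^2\widehat\rho\,q$, so
$\widehat\rho(s)g(\mu)=0$ for large real $s$. Since $\widehat\rho(s)>0$, the
meromorphic function $g$ vanishes identically, and by \eqref{eqn:resolvent} so
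do its coefficients $(P_mq)(x_0)$.
\end{remark}

\begin{remark}
If $\rho\equiv0$ on $(0,T)$ then $F'(0)=0$, so the excitation has to start within
the observation interval. Condition \eqref{eqn:ass_Sigma} is necessary whenever
$1/w$ is bounded: if an eigenfunction $\phi$ vanishes on $\Sigma$, then
$\dk=\phi/w$ produces a solution of the form $z=\phi(x)y(t)$, whose trace is
zero. Finally, the strong damping enters through the inequality $s\ge b\mu$. For
$b=0$ the speed of propagation is finite, and a perturbation supported away from
$\Sigma$ cannot be detected in a short time.
\end{remark}

\begin{thebibliography}{9}

\bibitem{GS}
F.~Gesztesy and B.~Simon,
On local Borg--Marchenko uniqueness results,
arXiv:math/9910089.

\bibitem{IK}
M.~Ikehata and M.~Kawashita,
The enclosure method for the heat equation,
arXiv:0901.2754.

\bibitem{K23}
B.~Kaltenbacher,
Uniqueness of some space dependent coefficients in a wave equation of nonlinear
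acoustics, arXiv:2305.04110.

\bibitem{KR21}
B.~Kaltenbacher and W.~Rundell,
On the identification of the nonlinearity parameter in the Westervelt equation
from boundary measurements,
\emph{Inverse Probl. Imaging} (2021), doi:10.3934/ipi.2021020; arXiv:2102.07608.

\bibitem{KR22}
B.~Kaltenbacher and W.~Rundell,
On an inverse problem of nonlinear imaging with fractional damping,
\emph{Math. Comp.}, \textbf{91} (2022), 245--276.

\bibitem{KR23}
B.~Kaltenbacher and W.~Rundell,
On the simultaneous identification of the nonlinearity coefficient and the sound
speed in the Westervelt equation, arXiv:2210.08063.

\bibitem{KLY}
Y.~Kian, Y.~Liu and M.~Yamamoto,
Uniqueness of inverse source problems for general evolution equations,
arXiv:2105.11987.

\bibitem{KSXY}
Y.~Kian, E.~Soccorsi, Q.~Xue and M.~Yamamoto,
Identification of time-varying source term in time-fractional diffusion
equations, arXiv:1911.09951.

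\bibitem{Tit}
E.~C. Titchmarsh,
\emph{The Theory of Functions}, 2nd edition, Oxford University Press, 1939.

\end{thebibliography}

\end{document}
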